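\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{CorA}{Corollary A1}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{CorC}{Corollary C1}
\newtheorem*{TheoD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{Idempotent Schur multipliers beyond transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

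\begin{document}

\begin{abstract}
Parcet, de la Salle and Tablate described the $S_p$-bounded idempotent Schur multipliers near a transverse boundary point, and asked what happens at the other points. We answer this question for $1<p\neq 2<\infty$. Suppose that the boundary is analytic, or merely $\cC^1$ and definable in an o-minimal structure. Then, at every boundary point, local boundedness is equivalent to zero curvature at the nearby transverse points, and to being a finite signed sum of triangular truncations. If products of truncations are allowed, this extends to all semialgebraic and semianalytic sets. It fails in every nonquasianalytic Denjoy--Carleman class: one point of a smooth boundary without curvature can encode an arbitrary idempotent, and local boundedness may then depend on $p$. We also remove the hypothesis of complete boundedness from the classification of Fourier idempotents on Lie groups, and extend that classification to subanalytic symbols.
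\end{abstract}

\maketitle

\section*{\bf\large Introduction}

A Schur multiplier acts on an operator by multiplying its kernel by a fixed function. It is idempotent when that function is the indicator of a set $\Sigma$, and we then denote it by $S_\Sigma$. The basic problem is to decide from the shape of $\Sigma$ whether $S_\Sigma$ is bounded on the Schatten class $S_p$. For $p=2$ it always is. For $p=\infty$, Beke, Goh, Hatami, Jaffe and Naylor \cite{BGHJN} recently proved that the bounded idempotents are the finite signed sums of contractive ones. In the range $1<p<\infty$ there is another building block, the triangular projection. It makes $S_\Sigma$ bounded for every \emph{triangular set}
\[
\Sigma=\big\{(x,y): f(x)>g(y)\big\},\qquad f,g \text{ real and measurable.}
\]
The main known obstruction is curvature. The symbols $\chi_\Omega(x-y)$ correspond to Fourier multipliers, and for $p\ne2$ Fefferman's ball multiplier theorem \cite{Fe} excludes those with a curved boundary. The survey \cite{Pa} explains the role of these questions in harmonic analysis and operator algebras.

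Let $M,N$ be manifolds of dimensions $m,n$, with smooth positive measures. A $\cC^1$-domain $\Sigma\subset M\times N$ has the local form $\{\Phi>0\}$ for a $\cC^1$ submersion $\Phi$. A boundary point is \emph{transverse} if both $d_x\Phi$ and $d_y\Phi$ are nonzero there. We write $A_x\subset N$ and $A^y\subset M$ for the sections of a set $A\subset M\times N$. We say that $S_\Sigma$ is \emph{locally $S_p$-bounded} at a point if it is bounded on $S_p(L_2(U),L_2(V))$ for some neighbourhood $U\times V$ of that point. Parcet, de la Salle and Tablate \cite[Theorems A and 1.4]{PST} proved that, for $1<p\neq2<\infty$, three properties of a transverse point are equivalent:
\begin{itemize}
\item[(a)] $S_\Sigma$ is locally $S_p$-bounded at the point.
\item[(b)] For $(x,y)\in\partial\Sigma$ near the point, $T_y(\partial\Sigma_x)$ depends only on $y$.
\item[(c)] Near the point, $\Sigma=\{f(x)>g(y)\}$ for two $\cC^1$ submersions $f,g$.
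\end{itemize}
A transverse point with these properties will be called \emph{flat}.

Transversality is a serious restriction. Every bounded $\cC^1$-domain in $\R^m\times\R^n$ violates it somewhere, for instance where $x_1$ is maximal. Whether it can be dropped is left open in \cite[Section 1.7]{PST} and again in \cite{Pa}, with the expectation that counterexamples exist but are not analytic. Taken literally, the equivalence already fails for the quadric $\Sigma=\{y_2>xy_1\}\subset\R\times\R^2$, which is a restriction of the planar example in \cite[Remark 1.9]{PST}. Indeed, almost everywhere
\[
\chi_\Sigma=\chi_{y_1>0}\,\chi_{x<y_2/y_1}+\chi_{y_1<0}\,\chi_{x>y_2/y_1},
\]
so (a) holds. But the lines $\partial\Sigma_x$ cross at $y=0$, so (b) and (c) fail at the origin. One must therefore allow several truncations, and test curvature only at transverse points. With these two changes, transversality can be removed for a large class of domains. We call $\Sigma$ \emph{tame} at $(x_0,y_0)$ if, in some $\cC^1$ charts around $x_0$ and $y_0$, it is definable in an o-minimal expansion of the real field. A domain with analytic boundary is tame at every point.

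\begin{TheoA}
Let $p\in(1,\infty)\setminus\{2\}$ and let $\Sigma\subset M\times N$ be a $\cC^1$-domain which is tame at $z_0\in\partial\Sigma$. Whether or not $z_0$ is transverse, the following are equivalent:
\begin{enumerate}
\item \emph{$S_p$-boundedness.} $S_\Sigma$ is locally $S_p$-bounded at $z_0$.
\item \emph{Zero-curvature condition.} All the transverse points of $\partial\Sigma$ in some neighbourhood of $z_0$ are flat.
\item \emph{Signed triangular representation.} There are triangular sets $T_1,\dots,T_k$ and signs such that $\chi_\Sigma=\pm\chi_{T_1}\pm\dots\pm\chi_{T_k}$ almost everywhere near $z_0$.
\end{enumerate}
\end{TheoA}

In particular, local boundedness for one $p\neq2$ gives weak type $(1,1)$, and norms $O(p^2/(p-1))$ for all $p$. The new implication is (2)$\Rightarrow$(3). For almost every $y$, the section $\partial\Sigma^y$ cuts a fixed ball along finitely many disjoint walls, and $\chi_{\Sigma^y}$ is a signed sum of the regions behind them. Flatness makes each wall move monotonically, and tameness sorts the walls into finitely many nested families. Each family is a triangular set. For analytic domains we obtain a global criterion which can be checked near a single point.

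\begin{CorA}
Let $p\in(1,\infty)\setminus\{2\}$ and let $\Sigma\subset\R^m\times\R^n$ be a bounded domain with connected analytic boundary. Then $S_\Sigma$ is $S_p$-bounded if and only if $\partial\Sigma$ has at least one flat point.
\end{CorA}

Smoothness of the boundary can be given up as well, provided that truncations are multiplied. A set is semialgebraic if it is a finite Boolean combination of sets $\{F>0\}$ with $F$ a polynomial. It is semianalytic if this holds locally with $F$ analytic. We call $z$ a \emph{regular} boundary point of $\Sigma$ if, near $z$ and up to a null set, $\Sigma$ is a $\cC^1$-domain with $z$ on its boundary.

\begin{TheoB}
Let $p\in(1,\infty)\setminus\{2\}$. For any semialgebraic set $\Sigma\subset\R^m\times\R^n$, the following are equivalent:
\begin{enumerate}
\item \emph{$S_p$-boundedness.} $S_\Sigma$ is bounded on $S_p(L_2(\R^m),L_2(\R^n))$.
\item \emph{Zero-curvature condition.} Every transverse regular boundary point is flat.
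\item \emph{Boolean triangular representation.} Up to a null set, $\Sigma$ is a finite union of finite intersections of triangular sets.
\end{enumerate}
The same conditions, each required on some neighbourhood of $z_0$, are equivalent for any semianalytic set $\Sigma$ and any point $z_0$.
\end{TheoB}

The semialgebraic statement is global and needs no compactness. Its proof meets two difficulties. The local functions in (c) have to be replaced by finitely many global ones, and for this we use unique continuation. Next, the inclusion of $\partial\Sigma$ in finitely many walls $\{f_i(x)=g_i(y)\}$ does not determine $\Sigma$, because the regions where the signs of $f_i-g_i$ are constant may be disconnected. This is resolved by Lemma~\ref{lem:paths}, which is inspired by the monotone cells of Basu, Gabrielov and Vorobjov \cite{BGV1,BGV2}.

One would like to have Theorem A for all $\cC^1$-domains. This is false, and we can say where it stops being true. Let $1=\omega_0\le\omega_1\le\dots$ be a sequence such that $\omega_k/k!$ is log-convex. The Denjoy--Carleman class $\cC\{\omega\}$ consists of the smooth functions which satisfy local bounds $|\partial^\alpha h|\le C^{|\alpha|+1}\omega_{|\alpha|}$. It is quasianalytic exactly when $\sum\omega_{k-1}/\omega_k=\infty$.

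\begin{TheoC}
For every $E\subset\N\times\N$ there is $h\in\cC^\infty(\R^2)$, with $h(0,0)=0$, such that the domain $\Sigma_E=\{(x,y)\in\R\times\R^2: y_2>h(x,y_1)\}$ has these properties:
\begin{enumerate}
\item Condition \emph{(b)} holds at every boundary point, transverse or not.
\item For $1<p<\infty$, $S_{\Sigma_E}$ is locally $S_p$-bounded at the origin if and only if $S_E$ is completely bounded on $S_p(\ell_2)$.
\end{enumerate}
The function $h$ may be chosen in any nonquasianalytic class $\cC\{\omega\}$.
\end{TheoC}

Thus a description of local boundedness at a general smooth boundary point would have to include a description of all completely bounded idempotents. Using the examples of Harcharras \cite{Ha} and the o-minimality theorem of Rolin, Speissegger and Wilkie \cite{RSW}, we deduce the following.

\begin{CorC}\leavevmode
\begin{itemize}
\item[i)] Some smooth domain satisfies \emph{(b)} everywhere and is not locally $S_p$-bounded at the origin for any $p\neq2$.
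\item[ii)] For each even integer $r\ge4$, some smooth domain is locally $S_p$-bounded at the origin precisely for $\frac{r}{r-1}\le p\le r$.
\item[iii)] The equivalence in Theorem \emph{A} holds for all domains of class $\cC\{\omega\}$ if and only if this class is quasianalytic.
\end{itemize}
\end{CorC}

The main application in \cite{PST} concerns the von Neumann algebra $\cL\G$ of a Lie group $\G$. Say that $\chi_\Omega$ is locally (completely) $L_p$-bounded at $g_0$ if it agrees near $g_0$ with the symbol of a (completely) bounded Fourier multiplier on $L_p(\cL\G)$. For $\cC^1$-domains, \cite[Theorem B]{PST} characterizes the completely bounded case. Complete boundedness is what allows the passage to Schur multipliers there, and for general symbols it is strictly stronger than boundedness \cite[Chapter 8]{Pi}. We show that it is not needed, and we also allow singular boundaries.

\begin{TheoD}
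Let $p\in(1,\infty)\setminus\{2\}$ and let $\G$ be a connected Lie group with Lie algebra $\fg$. Assume that, near $g_0$, the set $\Omega\subset\G$ is a $\cC^1$-domain or is subanalytic. The following are equivalent:
\begin{enumerate}
\item $\chi_\Omega$ is locally $L_p$-bounded at $g_0$.
\item $\chi_\Omega$ is locally completely $L_p$-bounded at $g_0$.
\item There are codimension $1$ subalgebras $\fh_1,\dots,\fh_k\subset\fg$, and a union $\Gamma$ of connected components of $\fg\setminus\bigcup_i\fh_i$, such that $\chi_\Omega(g_0\exp X)=\chi_\Gamma(X)$ for almost every $X$ near $0$.
\end{enumerate}
\end{TheoD}

For example, a simple Lie algebra other than $\mathfrak{sl}_2(\R)$ has no subalgebra of codimension $1$. On the corresponding groups, $0$ and $1$ are therefore the only $L_p$-bounded Fourier idempotents with a $\cC^1$ or subanalytic symbol.

Section~\ref{sec:schur} deals with Schur multipliers. It proves Theorems A, B and C and their corollaries, and ends with two questions that we could not settle. Section~\ref{sec:fourier} proves Theorem D and can be read independently.

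\section{\bf\large Idempotent Schur multipliers}\label{sec:schur}

\subsection{Schur multipliers and definable sets}

The $S_p$-norm of $S_\Sigma$ is not affected by null sets, by passing to equivalent measures, or by replacing $p$ with its conjugate exponent. It does not increase under restriction to a rectangle. If $T$ is triangular, then
\begin{equation}\label{eq:triangular}
\|S_T\|_{S_p\to S_p}\le C\frac{p^2}{p-1}\qquad\text{and}\qquad \|S_T\|_{S_1\to S_{1,\infty}}\le C .
\end{equation}
When $f,g$ take finitely many values, $S_T$ is a corner of a block triangular projection and these bounds are classical \cite{GK}. In general, $\chi_T$ is a pointwise limit of such symbols. Note that rectangles are triangular, and so is the intersection of a triangular set with a rectangle.

In Theorems A and B, the implication (3)$\Rightarrow$(1) follows from \eqref{eq:triangular}. The implication (1)$\Rightarrow$(2) is the theorem of \cite{PST}, applied at each transverse point. So in both cases only (2)$\Rightarrow$(3) has to be proved.

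We shall use the following facts about a fixed o-minimal structure \cite{vdD,vdDM}.
\begin{itemize}
\item Definable sets have finite partitions into $\cC^1$ cells, on which finitely many given definable functions are $\cC^1$. The cells can be taken analytic for semialgebraic sets and in $\R_{\mathrm{an}}$, the structure which contains the bounded subanalytic sets.
\item The nonempty fibres of a cell over its first $l$ coordinates are cells. Every cell is homeomorphic to some $J\times(0,1)^k$, with $J$ a point or an interval, by a map which preserves the first coordinate.
\item A definable null set has null closure. A closed definable set of codimension at least $2$ does not disconnect a connected open subset of $\R^d$.
\item (Hardt triviality.) Over each piece of a suitable finite definable partition of its parameter space, a definable family of sets is definably homeomorphic to a product. In particular, its members have boundedly many components.
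\item (Definable choice.) From each member of a definable family of nonempty sets one can definably choose a point, which depends on the set only and not on its parameter.
\end{itemize}

\subsection{Proof of Theorem A: Zero-curvature implies nested sections}

Flatness and triangularity are both symmetric in $x$ and $y$. Taking charts, and exchanging the variables if necessary, we may assume that $z_0=0$ and
\[
\Sigma\cap(U\times V)=\big\{(x,y): t>h(x,s)\big\},\qquad y=(s,t)\in V=V'\times I\subset\R^{n-1}\times\R .
\]
Here $U,V',I$ are open boxes and $h\colon U\times V'\to I$ is definable and $\cC^1$. A boundary point is transverse exactly when $d_xh(x,s)\neq0$, and we assume that all such points are flat. Fix a closed ball $B\subset U$ with centre $0$ and radius $R$, and put
\[
\Pi^y=\big\{x\in B: h(x,s)=t\big\}.
\]

Let $Y$ be the set of $y=(s,t)\in V$ such that $t\neq h(0,s)$ and $t$ is a regular value both of $h(\cdot,s)$ on $B$ and of its restriction to $\partial B$. (If $m=1$, the last condition means that $\Pi^y$ misses $\partial B$.) The set $Y$ is definable, and it is open because $B$ is compact. A definable $\cC^1$ function is constant on each $\cC^1$ cell of its critical set, so it has finitely many critical values. Hence $V\setminus Y$ is null.

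For $y\in Y$, each component $L$ of $\Pi^y$ is a compact connected hypersurface which is transverse to $\partial B$ and misses $0$. As $B$ is simply connected, $B\setminus L$ has exactly two components. Let $D(L)$ be the one which does not contain $0$, and let $\rho(L)=\dist(0,L)$. Put $\eps(L)=1$ if $\Sigma^y$ lies along $L$ on the side of $D(L)$, and $\eps(L)=-1$ otherwise. Then
\begin{equation}\label{eq:jumps}
\chi_\Sigma(x,y)=\chi_{t>h(0,s)}+\sum_{L}\eps(L)\,\chi_{D(L)}(x)\qquad\text{for } x\in B\setminus\Pi^y,
\end{equation}
because the two sides agree at $x=0$ and have the same jump across each $L$.

\begin{lem}\label{lem:nested}
Let $y\in Y$ and let $L$ be a component of $\Pi^y$. There are neighbourhoods $W$ of $L$ in $B$ and $O$ of $y$ in $Y$ such that $L(y')=\Pi^{y'}\cap W$ is a component of $\Pi^{y'}$ for all $y'=(s',t')\in O$. Moreover:
\begin{itemize}
\item[i)] $\eps(L(y'))$ is constant, and $\rho(L(y'))$ is continuous in $y'$ and injective in $t'$.
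\item[ii)] If $y',y''\in O$ and $\rho(L(y'))\le\rho(L(y''))$, then $D(L(y'))\supset D(L(y''))$.
\end{itemize}
\end{lem}

\begin{proof}
Using a partition of unity, choose a smooth vector field $\xi$ on $B$, tangent to $\partial B$, with $\xi h(\cdot,s)>0$ on $L$. For small $\delta$, its flow identifies an open neighbourhood $W\subset B\setminus\{0\}$ of $L$ with $L\times(t-\delta,t+\delta)$. In this identification the second coordinate is $h(\cdot,s)$ and the first is constant on flow lines. The level sets $L_\tau=W\cap\{h(\cdot,s)=\tau\}$ are compact and connected.

Let $x_*\in L$. The point $(x_*,y)$ is flat, so near it $\partial\Sigma=\{f=g\}$ as in (c). In other words, $t'=h(x,s')$ is locally equivalent to $f(x)=g(s',t')$. For $x,x'$ near $x_*$ and $s'$ near $s$, it follows that
\[
h(x,s)=h(x',s)\ \Longrightarrow\ f(x)=f(x')\ \Longrightarrow\ h(x,s')=h(x',s').
\]
By compactness of $L$, if $\delta$ is small and $s'$ is close to $s$, then $h(\cdot,s')$ is locally constant on every $L_\tau$. It is thus equal there to a constant $w(\tau,s')$. The function $w$ is continuous and $w(\tau,s)=\tau$. It is strictly increasing in $\tau$, since we may assume that $\xi h(\cdot,s')>0$ on $W$. Therefore, for $y'$ close to $y$,
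\[
\Pi^{y'}\cap W=L_{\tau(y')},\qquad \Sigma^{y'}\cap W=W\cap\{h(\cdot,s)<\tau(y')\},
\]
where $\tau(y')$ solves $w(\tau,s')=t'$. This solution is continuous in $y'$ and strictly increasing in $t'$. The set $L_{\tau(y')}$ is connected, compact and open in $\Pi^{y'}$, so it is a component.

The two halves of $W\setminus L_\tau$ lie in different components of $B\setminus L_\tau$, and as $\tau$ varies these components change only inside $W$. Since $0\notin W$, the set $D(L_\tau)$ contains the upper half for all $\tau$, or the lower half for all $\tau$. This shows that $\eps$ is constant. It also shows that any two distinct levels can be named $\tau,\tau'$ in such a way that $L_{\tau'}\cup D(L_{\tau'})\subset D(L_\tau)$. The segment from $0$ to a nearest point of $L_{\tau'}$ then meets $L_\tau$ first, so $\rho(L_\tau)<\rho(L_{\tau'})$. Since $\rho(L_\tau)$ is continuous in $\tau$, both i) and ii) follow.
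\end{proof}

\subsection{Proof of Theorem A: Nested sections give triangular truncations}

Apply Hardt triviality to the family $(\Pi^y)_{y\in Y}$. Up to a null set, $Y$ is a finite disjoint union of open cells, over each of which the components of $\Pi^y$ form finitely many definable families depending continuously on $y$. Fix one such cell $Y_0$ and one such family $L(y)$. Write $\rho(y)$ and $D(y)$ for $\rho(L(y))$ and $D(L(y))$.

By continuity, $L(\cdot)$ coincides near each point of $Y_0$ with the family given by Lemma~\ref{lem:nested}. Hence $\eps(L(y))$ is constant on $Y_0$, and $\rho$ is a continuous definable function with null level sets. The first term in \eqref{eq:jumps} is a rectangle. So it is enough to write $\chi_{Y_0}(y)\chi_{D(y)}(x)$ as a finite sum of indicators of triangular sets.

Decompose the graph $\{(\rho(y),y):y\in Y_0\}$ into cells, with $\rho$ as the first coordinate. Their projections form a finite partition of $Y_0$. Any two points of one piece $Y_1$ are joined by a path along which $\rho$ is monotone. By Lemma~\ref{lem:nested} ii), the sets $D(y)$ are locally monotone along this path, and so they are monotone. Thus
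\[
y',y''\in Y_1\ \text{ and }\ \rho(y')\le\rho(y'')\quad\Longrightarrow\quad D(y')\supset D(y'').
\]
Define $f(x)=\sup\{\rho(y): y\in Y_1,\ x\in D(y)\}$, with $\sup\emptyset=0$. This function is lower semicontinuous and at most $R$. For $y\in Y_1$ we have
\[
f(x)>\rho(y)\ \Longrightarrow\ x\in D(y)\ \Longrightarrow\ f(x)\ge\rho(y),
\]
and the set $\{f(x)=\rho(y)\}$ is null. Put $g=\rho$ on $Y_1$ and $g=R$ elsewhere. Then $\chi_{Y_1}(y)\chi_{D(y)}(x)=\chi_{f(x)>g(y)}$ almost everywhere on $B\times V$. Summing over the pieces $Y_1$ finishes the proof of Theorem A. \qed

\begin{rem}
The number of terms in (3) admits no universal bound. Consider the domain $\{x^n+y_1x^{n-1}+\dots+y_n>0\}$ in $\R\times\R^n$. By placing the roots, one finds every $n\times n$ matrix of zeros and ones as a block pattern in every neighbourhood of the origin. For $p\neq2$, the largest multiplier norm of these matrices tends to infinity with $n$; see the proof of Corollary C1.
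\end{rem}

\subsection{Bounded analytic domains}

We prove Corollary A1. A point of $\overline\Sigma$ where $x_1+y_1$ is maximal is transverse, and it is flat if $S_\Sigma$ is bounded.

For the converse, let $\Phi$ be the signed distance to $\partial\Sigma$, which is analytic near $\partial\Sigma$. By \cite[Section 1.6]{PST}, a transverse point is flat exactly when $d_xd_y\Phi$ vanishes on $\ker d_x\Phi\times\ker d_y\Phi$ at all nearby boundary points. This says that at those points
\[
\operatorname{rank}\begin{pmatrix} d_xd_y\Phi & d_x\Phi\\ d_y\Phi & 0\end{pmatrix}\le 2 .
\]
The $3\times3$ minors are analytic on the connected manifold $\partial\Sigma$. So if one transverse point is flat, all of them are. By Theorem A, each point of $\overline\Sigma$ then has a product neighbourhood on which $S_\Sigma$ is bounded. Finitely many of these cover $\overline\Sigma$. Their union splits into finitely many disjoint rectangles, each contained in one of them, and we add up. \qed

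\subsection{Proof of Theorem B: Separation of variables on the boundary}

We treat the two statements together. In the semialgebraic case, $U=\R^m$, $V=\R^n$ and definable means semialgebraic. In the semianalytic case, $U,V$ are small coordinate balls and definable refers to $\R_{\mathrm{an}}$. Let $F$ be the product of the nonzero polynomials or analytic functions that describe $\Sigma$ in $U\times V$. We replace $\Sigma$ by the interior of its closure. This changes it by a null set, and $\partial\Sigma\subset\{F=0\}$.

There is a closed definable set $Z$, of dimension at most $m+n-2$, such that $\partial\Sigma\setminus Z$ is an analytic hypersurface. Since $\Sigma$ is the interior of its closure, it lies on exactly one side of this hypersurface. So the points of $\partial\Sigma\setminus Z$ are regular.

\begin{lem}\label{lem:walls}
Assume condition \emph{(2)} of Theorem \emph{B} on $U\times V$. There are a definable set $V_0$ of full measure in $V$, and finitely many disjoint open cells $P$ which cover almost all of $U$, with the following property. For each $P$, there are definable $\cC^1$ submersions $f_1,\dots,f_k\colon P\to\R$ and definable functions $g_1,\dots,g_k\colon V_0\to\R$ such that, for every $y\in V_0$,
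\[
\dim Z^y\le m-2\qquad\text{and}\qquad P\cap(\partial\Sigma)^y\subset Z^y\cup\bigcup_{i=1}^k\big\{x\in P: f_i(x)=g_i(y)\big\}.
\]
\end{lem}

\begin{proof}
A nontransverse point of $\partial\Sigma\setminus Z$ is a critical point of one of the two projections, to $U$ or to $V$. By Sard's theorem, there are open definable sets $U_0\subset U$ and $V_0\subset V$ of full measure such that all the points of
\[
\Pi=(\partial\Sigma\setminus Z)\cap(U_0\times V_0)
\]
are transverse, and hence flat. Removing another closed definable null set from $V_0$, we may assume that $\dim Z^y\le m-2$ and $F(\cdot,y)\not\equiv0$ for all $y\in V_0$. For $(x,y)\in\Pi$, define
\[
\Lambda(x,y)=\big\{v\in V_0: F(\cdot,v)\text{ vanishes on a neighbourhood of $x$ in }\Pi^y\big\}.
\]
This is a definable family, and $y\in\Lambda(x,y)$. We claim that $\Lambda$ is constant on the components of both kinds of sections of $\Pi$. For $\Pi^y$, which is an analytic manifold, this is the identity theorem. For $\Pi_x$, observe that $\Lambda(x,y)$ depends only on the germ of $\Pi^y$ at $x$. By (c), this germ is a level set $\{f=f(x)\}$ which stays the same when $y$ moves slightly in $\Pi_x$.

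Choose definably a point $c(x,y)\in\Lambda(x,y)$ which depends only on the set $\Lambda(x,y)$. The sections of $\Pi$ have at most $K$ components, for some $K$. So $c$ takes at most $K$ values on each section. Let $U_1$ and $V_1$ be the two projections of $\Pi$. List the values of $c$ on $\Pi_x$ and on $\Pi^y$ in lexicographic order, repeating the last one if needed. This gives definable maps $a_1,\dots,a_K\colon U_1\to V_0$ and $b_1,\dots,b_K\colon V_1\to V_0$ such that
\[
\Pi\subset\bigcup_{i,j}\big\{a_i(x)=b_j(y)\big\}\qquad\text{and}\qquad F(x,a_i(x))=0 .
\]
Since $F(\cdot,v)\not\equiv0$ for $v\in V_0$, no $a_i$ is constant on a nonempty open set.

Decompose $U_0$ into cells compatible with $U_1$. We arrange that on each open cell $P\subset U_1$, every coordinate of every $a_i$ is $\cC^1$ and is either constant or a submersion. For each $i$, pick a coordinate of $a_i$ which is a submersion on $P$. Pair it with the same coordinate of each $b_j$, extended by zero to $V_0$. These pairs are the required $(f_i,g_i)$. On an open cell disjoint from $U_1$ we take $k=0$.
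\end{proof}

\subsection{Proof of Theorem B: From the boundary to the set}

The next lemma holds in any o-minimal structure. The idea of rerouting a path inside a level set comes from the theory of semi-monotone sets \cite{BGV1}. Decompositions into monotone cells are obtained in \cite{BGV2} for sets of dimension at most two. We ask for less, since our paths may leave the piece in which they start, and this is available in every dimension.

\begin{lem}\label{lem:paths}
Let $P\subset\R^m$ be definable and let $f_1,\dots,f_k\colon P\to\R$ be continuous and definable. Then $P$ has a finite partition into definable sets $Q$ with the following property. Any two points $x,x'$ of the same $Q$ are joined by a path in $P$ along which every $f_i$ stays between $f_i(x)$ and $f_i(x')$.
\end{lem}

\begin{proof}
We prove a stronger statement by induction on $k$. Given also a definable map $\Psi\colon P\to\R^l$, there is a partition for which the conclusion holds whenever $\Psi(x)=\Psi(x')$, with a path on which $\Psi$ is constant. The lemma is the case $\Psi=0$.

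For $k=0$, decompose $\{(\Psi(x),x):x\in P\}$ into cells and project them to $P$. This works because the fibres of a cell over $\R^l$ are path connected.

Let $k\ge1$. Apply the induction hypothesis to $P$, the functions $f_1,\dots,f_{k-1}$ and the map $(\Psi,f_k)$. This gives pieces $P'$. Apply it again to each $P'$, the same functions and the map $\Psi$. This gives pieces $Q\subset P'$. Take $x,x'\in Q$ with $\Psi(x)=\Psi(x')$. They are joined by a path $\gamma$ in $P'$ on which $\Psi$ is constant and $f_1,\dots,f_{k-1}$ stay within the required bounds.

Let $r$ be the last time at which $f_k\circ\gamma=f_k(x)$, and let $r'$ be the first time from $r$ on at which $f_k\circ\gamma=f_k(x')$. On $[r,r']$, the function $f_k\circ\gamma$ stays between $f_k(x)$ and $f_k(x')$. The points $x$ and $\gamma(r)$ lie in $P'$ and have the same image under $(\Psi,f_k)$. So they are joined by a path in $P$ on which $\Psi$ and $f_k$ are constant, and on which each $f_i$ with $i<k$ stays between $f_i(x)$ and $f_i(\gamma(r))$. These two values lie between $f_i(x)$ and $f_i(x')$. Join $\gamma(r')$ to $x'$ in the same way, and concatenate the three paths.
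\end{proof}

We can now prove (2)$\Rightarrow$(3) in Theorem B. Fix a cell $P$ and functions $f_i,g_i$ as in Lemma~\ref{lem:walls}, and partition $P$ into sets $Q$ as in Lemma~\ref{lem:paths}. For $y\in V_0$ and $\sigma\in\{\pm1\}^k$, consider the open set
\[
W_\sigma(y)=\big\{x\in P:\sigma_if_i(x)>\sigma_ig_i(y)\text{ for all }i\big\}.
\]
If $x,x'\in Q\cap W_\sigma(y)$, the path given by Lemma~\ref{lem:paths} remains in $W_\sigma(y)$. Hence $Q\cap W_\sigma(y)$ lies in a single component $W$ of $W_\sigma(y)$. The set $W\setminus Z^y$ is still connected, and by Lemma~\ref{lem:walls} it does not meet $(\partial\Sigma)^y$. Therefore $\chi_\Sigma(\cdot,y)$ is constant on $(Q\cap W_\sigma(y))\setminus Z^y$.

Let $V_{Q,\sigma}$ be the definable set of those $y\in V_0$ for which this last set meets $\Sigma^y$. The walls $\{f_i(x)=g_i(y)\}$ are null, because the $f_i$ are submersions. So, up to a null set,
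\[
\Sigma\cap(P\times V)=\bigcup_{Q,\sigma}\Big[(Q\times V_{Q,\sigma})\cap\bigcap_{i=1}^k\big\{\sigma_if_i(x)>\sigma_ig_i(y)\big\}\Big].
\]
Taking the union over $P$ gives (3), with definable triangular sets. \qed

\begin{rem}
Intersections cannot be replaced by signed sums in Theorem B. The quadrant $\{x_1>y_1,\ x_2>y_2\}$ gives the tensor square of the triangular projection. Its norm grows like $p^2$ as $p\to\infty$, whereas a signed sum of triangular sets has norm $O(p)$.
\end{rem}

\subsection{Proof of Theorem C: Smooth domains}

We write $y=(s,t)$. For $j\in\N$, choose a nonzero smooth function $\phi_j\ge0$ supported in $(2^{-j-1},2^{-j})$, with $\|\phi_j\|_{\cC^j}\le2^{-j}$. Put $I_j=\{\phi_j>0\}$ and
\[
a=\sum_j\phi_j,\qquad h(x,s)=\sum_{(j,k)\in E}\phi_j(x)\phi_k(s).
\]
Both series converge together with all their derivatives.

Suppose that $\sum\omega_{l-1}/\omega_l<\infty$. Given $\eta>0$, the infinite convolution of the normalized indicators of intervals of lengths $\eta$ and $\min(\eta,\omega_{l-1}/\omega_l)$, $l\ge1$, is a smooth function $u\ge0$ with $|u^{(l)}|\le C_\eta2^l\omega_l$; see \cite[Theorem 1.3.5]{Ho}. The length of its support tends to $0$ with $\eta$. So we may also require that $|\phi_j^{(l)}|\le2^{-j}2^l\omega_l$ for all $j,l$. Since $\omega_l\omega_{l'}\le\omega_{l+l'}$, we then have $h\in\cC\{\omega\}$.

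The tangent to $(\partial\Sigma_E)_x$ at $(s,t)$ has slope $\partial_sh(x,s)$. If $s\in I_k$, this equals $t\phi_k'(s)/\phi_k(s)$. If $s$ lies in no $I_k$, the nonnegative function $h(x,\cdot)$ vanishes at $s$ and the slope is $0$. In both cases it depends only on $(s,t)$, which proves (1).

For (2) we use a simple observation. Let $(X_j)$ and $(Y_k)$ be two families of disjoint sets of positive Lebesgue measure. All the spaces $L_2(X_j)$ and $L_2(Y_k)$ are isometric to $\ell_2$. Hence the multiplier of $\bigcup_{(j,k)\in E}X_j\times Y_k$ has norm $\|S_E\|_{\mathrm{cb}}$ on $S_p$.

Let $\widetilde E=\bigcup_{(j,k)\in E}I_j\times(I_k\times\R)$. We have $h(x,s)=a(x)a(s)$ on $\widetilde E$ and $h=0$ elsewhere. Therefore
\[
\chi_{\Sigma_E}=\chi_{t>0}\,\big(1-\chi_{\widetilde E}\,\chi_{a(x)\ge t/a(s)}\big),
\]
where the quotient is given any value when $a(s)=0$. The set $\{a(x)\ge t/a(s)\}$ is the complement of a triangular set. So $\|S_{\Sigma_E}\|\le1+C_p\|S_E\|_{\mathrm{cb}}$.

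Conversely, assume that $S_{\Sigma_E}$ has norm $C$ on a neighbourhood $U\times V$ of the origin. Choose $j_0$ and $\delta>0$ such that $I_j\subset U$ and $I_j\times(0,\delta)\subset V$ for all $j\ge j_0$. Fix $j_1>j_0$ and nondegenerate compact intervals $I_j'\subset I_j$ for $j_0\le j\le j_1$. Take $\delta'\in(0,\delta)$ smaller than the minimum of $a^2$ on these intervals. On $I_j'\times(I_k'\times(0,\delta'))$, the function $1-\chi_{\Sigma_E}$ is the constant $\chi_E(j,k)$. Hence the multiplier of $E\cap[j_0,j_1]^2$ has cb-norm at most $1+C$. Let $j_1\to\infty$, and restore the finitely many missing rows and columns, each of which is a rectangle. We obtain $\|S_E\|_{\mathrm{cb}}\le1+C+2j_0$. \qed

\begin{proof}[Proof of Corollary \emph{C1}]
A Hadamard matrix of order $n$ has $S_p$-norm $n^{1/2+1/p}$, while the matrix of ones has norm $n$. So its multiplier norm is at least $n^{1/p-1/2}$. Let $E$ be the block diagonal union of the sets of positive entries of Hadamard matrices of orders $2^k$. Then $S_E$ is unbounded for $p<2$, and by duality for $p>2$. This proves i).

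For each even $r\ge4$, Harcharras \cite{Ha} constructed a set $E$ such that $S_E$ is completely bounded on $S_r$ and unbounded on $S_p$ for all $p>r$. Duality, interpolation and Theorem C give ii).

If $\cC\{\omega\}$ is quasianalytic, the restrictions of its functions to compact boxes generate an o-minimal structure \cite{RSW}. So domains of this class are tame and Theorem A applies. Otherwise the domain in i) can be taken of class $\cC\{\omega\}$, and it satisfies (2) but not (1). This proves iii).
\end{proof}

\subsection{Two open questions}

We do not know whether Theorem B holds for all subanalytic sets, or for all definable sets with singular boundary. Analyticity was used only in Lemma~\ref{lem:walls}. Nor do we know which intervals of exponents can occur in Corollary C1 ii) besides those with even endpoint. By Theorem C, every interval realized by a completely bounded idempotent on $\N\times\N$ does occur.

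\section{\bf\large Idempotent Fourier multipliers on Lie groups}\label{sec:fourier}

Let $\G$ be a connected Lie group of dimension $d$, with left Haar measure, left regular representation $\lambda$ and modular function $\Delta$. We follow the conventions of \cite[Section 2.3]{PST}. Boundedness of a Fourier multiplier is invariant under conjugation of the exponent, so we assume that $p>2$.

For a bounded compactly supported $f\colon\G\to M_r$, let $x_f\in M_r\otimes L_p(\cL\G)$ be the element given by $\lambda(f)\Delta^{1/p}$. The multiplier with symbol $m$ acts by $T_mx_f=x_{mf}$, and
\begin{equation}\label{eq:translations}
\lambda(g)x_f=x_{f(g^{-1}\,\cdot\,)},\qquad \lambda(g)x_f\lambda(g)^*=\Delta(g)^{1-1/p}\,x_{f(g^{-1}\,\cdot\,g)}.
\end{equation}
The first identity allows us to assume that $g_0=e$. We need two results from \cite{PST}.
\begin{itemize}
\item[(L1)] If $\Omega$ is a $\cC^1$-domain whose boundary is $\exp\fh$ near $e$, for a subalgebra $\fh$ of codimension $1$, then $\chi_\Omega$ is locally completely $L_p$-bounded at $e$ \cite[Theorem 2.3]{PST}.
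\item[(L2)] There are bounded compactly supported $\phi,\psi\ge0$ with $\int\phi\psi=1$, a neighbourhood of $e$ and a constant $c$ with the following property. For all $r$ and all $f$ supported in this neighbourhood, the operator $K_f=\phi^{1/p}\lambda(f)\Delta^{1/p}\psi^{1/p}$ satisfies $c^{-1}\|x_f\|_p\le\|K_f\|_{S_p}\le c\|x_f\|_p$ \cite[Lemma 2.5 and its proof]{PST}.
\end{itemize}

\subsection{Blowing up at the identity}

Normalize Lebesgue measure on $\fg$ so that $\exp$ has Jacobian $1$ at the origin, and give $\fg^*$ the dual measure. For a bounded compactly supported $F\colon\fg\to M_r$ and small $\eps>0$, define
\[
x^\eps[F]=x_f,\qquad\text{where } f(\exp\eps X)=\eps^{-d}F(X)
\]
near $e$ and $f=0$ elsewhere. Limits of the following kind also appear in the study of the Hausdorff--Young inequality on Lie groups \cite{CMMP}.

\begin{lem}\label{lem:blowup}
Let $F_\eps\colon\fg\to M_r$ be measurable, uniformly bounded and supported in a fixed compact set. Assume that, for almost every $X$, we have $F_\eps(X_\eps)\to F(X)$ whenever $X_\eps\to X$. Then, as $\eps\to0$, every limit point of $\eps^{d/p}\|x^\eps[F_\eps]\|_p$ lies between $c^{-1}\|\widehat F\|_{L_p(\fg^*;S_p)}$ and $c\|\widehat F\|_{L_p(\fg^*;S_p)}$.
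\end{lem}

\begin{proof}
Let $f_\eps$ be the function on $\G$ which corresponds to $F_\eps$, and put $K=K_{f_\eps}$. The norms $\|K\|_\infty$ are bounded, because $\|f_\eps\|_1$ is. The kernel of $K$ is
\[
K(g,h)=\phi(g)^{1/p}f_\eps(gh^{-1})\Delta(h)^{1/p-1}\psi(h)^{1/p}.
\]
For $k\ge1$, and with $h_{k+1}=h_1$, we have
\[
\Tr(K^*K)^k=\int_{\G^{2k}}\tr\prod_{i=1}^kK(g_i,h_i)^*K(g_i,h_{i+1})\,dg\,dh .
\]
Substitute $h_1=h$, $g_i=\exp(\eps X_i)h$ and $h_i=\exp(\eps Y_i)h$, where $Y_1=0$. The $2k-1$ new variables range over a fixed compact set, and each contributes a Jacobian $\eps^d\Delta(h)(1+o(1))$. Also, $g_ih_j^{-1}=\exp\big(\eps(X_i-Y_j)+O(\eps^2)\big)$. Put $w=(\phi\psi\Delta)^{1/p}$. By dominated convergence and the continuity of translations in $L_1(\G)$,
\begin{align*}
\lim_{\eps\to0}\eps^d\Tr(K^*K)^k&=\int_\G w^{2k}\frac{dh}{\Delta}\int\tr\prod_{i=1}^kF(X_i-Y_i)^*F(X_i-Y_{i+1})\,dX\,dY\\
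&=\int_\G w^{2k}\frac{dh}{\Delta}\int_{\fg^*}\tr|\widehat F|^{2k}.
\end{align*}
Thus, for every polynomial $\theta$ with $\theta(0)=0$,
\[
\lim_{\eps\to0}\eps^d\Tr\theta(K^*K)=\int_\G\int_{\fg^*}\tr\theta\big(w(h)^2|\widehat F(\xi)|^2\big)\,d\xi\,\frac{dh}{\Delta(h)} .
\]
This extends to $\theta(u)=u\cdot u^{p/2-1}$. Indeed, $u^{p/2-1}$ is a uniform limit of polynomials on bounded intervals, and $\eps^d\Tr K^*K$ is bounded. Since $\int w^p\Delta^{-1}=\int\phi\psi=1$, we get $\eps^d\|K\|_{S_p}^p\to\|\widehat F\|_p^p$. Now apply (L2).
\end{proof}

\subsection{Meyer's lemma without complete boundedness}

Let $\Omega$ be a $\cC^1$-domain near $e\in\partial\Omega$. For $g\in\partial\Omega$, let $u(g)\in\fg^*$ be the inner unit normal to $g^{-1}\Omega$ at $e$. For $u\in\fg^*$, define the half-space multiplier on $L_p(\fg^*)$ by $H_u\widehat F=(\chi_{u>0}F)^\wedge$.

We follow Meyer's randomization argument \cite[Lemma 1]{Fe}. In the noncommutative setting it produces an unwanted row square function. The new point is that the coadjoint action lets us disperse this term.

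\begin{lem}\label{lem:meyer}
Assume that $\chi_\Omega$ is locally $L_p$-bounded at $e$. There are a neighbourhood $O$ of $e$ and a constant $C$ such that, for all $r$, all $g_1,\dots,g_r\in\partial\Omega\cap O$ and all $\varphi_1,\dots,\varphi_r\in L_p(\fg^*)$,
\[
\Big\|\Big(\sum_j|H_{u(g_j)}\varphi_j|^2\Big)^{\frac12}\Big\|_p\le C\Big\|\Big(\sum_j|\varphi_j|^2\Big)^{\frac12}\Big\|_p .
\]
\end{lem}

\begin{proof}
Choose an open set $O\ni e$ on which $\chi_\Omega$ equals the symbol $m$ of a bounded multiplier, and on which $\Delta$ and $|\det\Ad|$ take values in $[\frac12,2]$. By density, we may assume that $\varphi_j=\widehat F_j$ with $F_j\in\cC_c^\infty(\fg)$. Put $z_j=\lambda(g_j)x^\eps[F_j]$.

We apply $T_m$ to $\sum_j\pm z_j$ and average over the signs. The noncommutative Khintchine inequality for $p>2$ \cite{LP,PX} says that the average norm of such a sum is equivalent to the maximum of its column and row norms. Hence
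\begin{equation}\label{eq:khintchine}
\Big\|\sum_je_{j1}\otimes T_mz_j\Big\|_p\le C\Big\|\sum_je_{j1}\otimes z_j\Big\|_p+C\Big\|\sum_je_{1j}\otimes z_j\Big\|_p .
\end{equation}
Only the norm of $T_m$ is used here.

By \eqref{eq:translations}, $T_mz_j=\lambda(g_j)x^\eps[F_{j,\eps}]$, where $F_{j,\eps}(X)=\chi_\Omega(g_j\exp\eps X)F_j(X)$. These functions converge to $\chi_{u(g_j)>0}F_j$ in the sense of Lemma~\ref{lem:blowup}. The unitaries $\lambda(g_j)$ do not affect the two column norms. In the row norm we may replace $z_j$ by
\[
z_j\lambda(g_j)^*=\Delta(g_j)^{1-1/p}\,x^\eps\big[F_j\circ\Ad_{g_j}^{-1}\big].
\]
The Fourier transform of $F_j\circ\Ad_{g_j}^{-1}$ is $|\det A_j|\,\varphi_j\circ A_j$, where $A_j$ is the transpose of $\Ad_{g_j}$. Multiply \eqref{eq:khintchine} by $\eps^{d/p}$ and apply Lemma~\ref{lem:blowup} to its three terms. With a new constant, still independent of $r$, we obtain
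\begin{equation}\label{eq:threeterms}
\Big\|\Big(\sum_j|H_{u(g_j)}\varphi_j|^2\Big)^{\frac12}\Big\|_p\le C\Big\|\Big(\sum_j|\varphi_j|^2\Big)^{\frac12}\Big\|_p+C\Big\|\Big(\sum_j|\varphi_j\circ A_j|^2\Big)^{\frac12}\Big\|_p .
\end{equation}

Split the indices into classes $J$ on which $A_j$ takes a constant value $A_J$, with different values on different classes. Put $\Phi_J=(\sum_{j\in J}|\varphi_j|^2)^{1/2}$. Choose $v\in\fg^*$ such that the vectors $A_J^{-1}v$ are distinct; this only excludes finitely many proper subspaces. Apply \eqref{eq:threeterms} to the translates $\varphi_j(\cdot-Rv)$. The first two norms are unchanged. In the third, $\Phi_J\circ A_J$ is translated by $RA_J^{-1}v$, so different classes drift apart as $R\to\infty$. The $p$-th power of the third norm therefore tends to
\[
\sum_J\|\Phi_J\circ A_J\|_p^p\le2\sum_J\|\Phi_J\|_p^p\le2\Big\|\Big(\sum_j|\varphi_j|^2\Big)^{\frac12}\Big\|_p^p,
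\]
where the last step uses $p\ge2$.
\end{proof}

\subsection{Proof of Theorem D}

The implication (2)$\Rightarrow$(1) is trivial. If (3) holds, then $\chi_\Gamma$ is a polynomial in the indicators of half-spaces bounded by the $\fh_i$, and (2) follows from (L1). It remains to prove (1)$\Rightarrow$(3).

Suppose first that $\Omega$ is a $\cC^1$-domain. We may assume that $e\in\partial\Omega$ and that $\partial\Omega\cap O$ is connected. The inequality of Lemma~\ref{lem:meyer} cannot hold uniformly over a connected set of directions with more than one point. This is Fefferman's construction \cite{Fe}, combined in higher dimensions with de Leeuw's restriction theorem \cite{dL}, as in \cite[Section 1.2]{PST}. So $u(g)$ is constant on $\partial\Omega\cap O$. Let $\fh$ be its kernel.

Near $e$, the $\cC^1$ hypersurface $\partial\Omega$ is then tangent to the left-invariant distribution defined by $\fh$. It is the graph of a function whose gradient is a smooth function of the point of the graph, so it is smooth. The left-invariant vector fields in $\fh$ are tangent to it, and hence so are their brackets. Thus $\fh$ is a subalgebra. The integral curves of these fields stay in $\partial\Omega$, so $\partial\Omega=\exp\fh$ near $e$. This is (3) with $k=1$.

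Now let $\Omega$ be subanalytic. We work in exponential coordinates, in a small ball $B$ on which $\chi_\Omega$ equals the symbol of a bounded multiplier. Replace $\Omega$ by the interior of its closure. Outside a closed definable set $Z$ of codimension at least $2$, its boundary is an analytic hypersurface with $\Omega$ on one side. The previous case applies at every point of this hypersurface. So on each of its finitely many components, the left-translated tangent space is a constant subalgebra of codimension $1$. Call these subalgebras $\fh_1,\dots,\fh_k$.

By Frobenius' theorem, near $e$ there are submersions $\sigma_i$ whose level sets are the left cosets of the local subgroup $\exp\fh_i$, with $\sigma_i(e)=0$. Shrink $B$ so that they are all defined on it. Each of the finitely many components of $(B\cap\partial\Omega)\setminus Z$ lies in a level set of some $\sigma_i$, and those with a nonzero level stay away from $e$. Hence, in a smaller ball,
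\[
\partial\Omega\subset Z\cup\bigcup_i\exp\fh_i .
\]
In exponential coordinates, the components of the complement of $\bigcup_i\exp\fh_i$ in this ball are convex. They remain connected when $Z$ is removed. So $\chi_\Omega$ is almost everywhere constant on each of them, which is (3). \qed

\end{document}
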